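\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\title[Finiteness for unitary $R$-matrices]
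{A finiteness theorem for unitary solutions\\ of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom

\begin{abstract}
We prove that in each dimension $d$ the unitary solutions of the
Yang--Baxter equation fall into finitely many families, up to equivalence
of their braid group representations. Each family is obtained from one
solution of finite order with \emph{algebraic} entries by multiplying
certain spectral subspaces by arbitrary phases. There are at most
$d(d+1)/2$ phases, and this bound is sharp. No hypothesis is made on the
eigenvalues or on the origin of the solution.

In particular, a given dimension and spectrum allow only finitely many
equivalence classes, and each dimension produces only finitely many
braid subfactors. In a fixed dimension, the conjecture of Rowell and Wang
on finite braid group images reduces to a finite list of matrices over
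one number field.
\end{abstract}
\maketitle

\section{Introduction}

A unitary solution of the Yang--Baxter equation is a single matrix which
determines a representation of every braid group. Such matrices serve as
local models for topological quantum computation \cite{RW}, and they give
rise to subfactors and to endomorphisms of the Cuntz algebras \cite{CL}.
Their classification is an open problem (see \cite{CL,GR,L}). We begin
with its formulation.

Let $F_n=\End((\C^d)^{\otimes n})$, embedded in $F_{n+1}$ by
$x\mapsto x\otimes1$. Write $\tau$ for the normalized trace and
$\|x\|_2=\tau(x^*x)^{1/2}$. For $x\in F_2$, let $x_{i,i+1}$ denote $x$
acting on the tensor factors $i$ and $i+1$. A \emph{unitary $R$-matrix}
of dimension $d$ is a unitary $R\in F_2$ such that the operators
$R_i=R_{i,i+1}$ satisfy
\begin{equation}\label{eq:ybe}
 R_1R_2R_1=R_2R_1R_2 .
\end{equation}
It defines representations $\rho_R:B_n\to F_n$, $\sigma_i\mapsto R_i$, of
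the braid groups, and a character $\tau_R=\tau\circ\rho_R$ of $B_\infty$.
Two unitary $R$-matrices of dimension $d$ are \emph{equivalent}, written
$R\sim S$, if $\rho_R$ and $\rho_S$ are unitarily equivalent
representations of $B_n$ for every $n$. This holds precisely when
$\tau_R=\tau_S$. The problem is to describe the equivalence classes.

The answer is known for $d=2$ \cite{Dye,CL}. It is known for involutive
solutions, whose classes correspond to pairs of Young diagrams with $d$
boxes in total \cite{LPW}. Lechner \cite{L} treats solutions with two
eigenvalues, up to one case whose existence is left open there. In all
these cases a fixed dimension gives a finite list, apart from some free
phases. The finiteness part of the classification problem asks whether
this is always so. As far as we know, it was not even known whether a
fixed dimension and spectrum allow only countably many classes. Martin
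and Rowell \cite{MR} recently showed that finitely many strands decide
equivalence in each dimension, but this does not bound the number of
classes.

We answer the finiteness question in every dimension. The free phases
enter as follows. Let $C^*(R)$ be the span of the spectral projections
of $R$. A \emph{block decomposition} of $R$ is a family of nonzero
projections $e_1,\dots,e_r\in C^*(R)$ with sum $1$ such that
\begin{equation}\label{eq:block}
 [e_\alpha\otimes1,\,1\otimes R^2]=0,\qquad
 [e_\alpha\otimes1,\,1\otimes e_\beta]=0
 \qquad(1\le\alpha,\beta\le r).
\end{equation}
For every $w$ in the torus $\T^r$, the matrix
\[
 R^w=\sum_{\alpha=1}^r w_\alpha Re_\alpha
\]
is again a unitary $R$-matrix (Lemma~\ref{lem:phases}). For $r=1$ this
is multiplication by a scalar.

\begin{theorem}\label{th:main}
For every $d\ge1$ there is a finite set $\cF_d$ of unitary $R$-matrices
of dimension $d$, each with a block decomposition, such that every
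unitary $R$-matrix of dimension $d$ is equivalent to $R^w$ for some
$R\in\cF_d$ and some tuple of phases $w$.

The members of $\cF_d$ can be chosen so that their entries, their
eigenvalues and the entries of their spectral projections lie in one
number field $K_d$.
\end{theorem}

The strategy comes from the work of Bisch and Nicoar\u{a} \cite{BN} on
commuting squares. They use Ocneanu compactness to express a bound on the
depth of a subfactor by finitely many matrix equations. Ocneanu rigidity
makes the set of isomorphism classes of solutions countable, and
semialgebraic geometry then makes it finite and algebraic. For
$R$-matrices there is no depth bound. The flip already has an infinite
tensor category attached to it, so Ocneanu rigidity does not apply, and
we prove a replacement.

Here is an outline. The operators which pass through a strand of the
braiding form finite-dimensional algebras $\cC_n\subset F_n$. The
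conditional expectations onto them are compatible with adding a strand
on either side. We project the velocity of a path of $R$-matrices onto
$\cC_2$. This leaves the derivative of the character unchanged, and it
turns the linearized Yang--Baxter equation into a commutation relation.
It follows that the character is constant along any path with constant
spectrum (Proposition~\ref{prop:rigid}). We then cut the space of all
solutions into finitely many connected semialgebraic pieces. On each
piece, the eigenvalues can move only by the phases of a block
decomposition. One algebraic point from each piece gives the set
$\cF_d$.

Our second theorem describes the eigenvalues within a block and the
number of blocks.

\begin{theorem}\label{th:eigen}
Fix $d\ge1$.
\begin{enumerate}
\item[\textup{(i)}] There is an integer $N=N(d)\ge1$ such that every
unitary $R$-matrix $R$ of dimension $d$ has a block decomposition for
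which $R^N$ is scalar on each block. The members of $\cF_d$ in
Theorem~\ref{th:main} can be chosen of finite order.
\item[\textup{(ii)}] Every block decomposition in dimension $d$ has at
most $d(d+1)/2$ blocks, and this bound is attained.
\end{enumerate}
\end{theorem}

For a unitary $R$-matrix $R$, let $L_R$ be the von Neumann algebra
generated by $R_1,R_2,\dots$ in the trace representation, and let
$L_R^+$ be generated by $R_2,R_3,\dots$. The inclusion
$L_R^+\subset L_R$ is the \emph{braid subfactor} studied in \cite{CL}.

\begin{corollary}\label{cor:finite}
Fix $d\ge1$.
\begin{enumerate}
\item[\textup{(i)}] The unitary $R$-matrices of dimension $d$ with a
given spectrum, counted with multiplicity, form at most $11^{2d^4}$
equivalence classes.
\item[\textup{(ii)}] Every unitary $R$-matrix $S$ of dimension $d$ is
equivalent to one with entries in the field generated over $K_d$ by the
eigenvalues of $S$. All values of $\tau_S$ lie in this field.
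\item[\textup{(iii)}] Up to isomorphism, only finitely many braid
subfactors arise in dimension $d$.
\end{enumerate}
\end{corollary}

Rowell and Wang conjectured that a unitary $R$-matrix of finite order
has finite braid group images \cite[Conjecture~3.1]{RW}. See \cite{Gal}
for its relation to the property~F conjecture. We do not prove their
conjecture, but we reduce it to finitely many cases in each dimension.

\begin{corollary}\label{cor:RW}
Choose the members of $\cF_d$ of finite order. The Rowell--Wang
conjecture holds in dimension $d$ if and only if it holds for the members
of $\cF_d$. In that case $\rho_S(B_n)$ is virtually abelian for every
unitary $R$-matrix $S$ of dimension $d$ and every $n$.
\end{corollary}

Several ingredients have antecedents. The algebras $\cC_n$ are defined
by a flatness condition of the kind that occurs in Ocneanu compactness
\cite[Ch.~5]{JS}, and Conti and Lechner \cite{CL} used commuting squares
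to study the partial traces of $R$-matrices. For the solutions attached
to finite racks, Eisermann \cite{Eis} reduced first-order deformations
to a normal form by averaging over a finite group.
Lemma~\ref{lem:tangent} plays this role for an arbitrary unitary
solution. The matrices $R^w$ are similar to the multiparameter twists of
Reshetikhin \cite{Res}. The determinant identity behind
Theorem~\ref{th:eigen}(i) goes back to Anderson--Moore and Vafa
\cite{AM,Vafa} (see also \cite{Et}). Their arguments need finitely many
simple objects, and we replace this hypothesis by an inequality for the
trace.

Section~\ref{sec:finite} contains the rigidity argument and the proof of
Theorem~\ref{th:main}. Theorem~\ref{th:eigen} is proved in
Section~\ref{sec:eigen}. In Section~\ref{sec:cons} we derive the
corollaries and show by examples that neither unitarity nor the
equivalence relation can be dispensed with.

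\medskip
\noindent\textbf{AI Statement.}
The arguments and the text of this paper were produced by an AI system.

\section{Rigidity and finiteness of unitary $R$-matrices}\label{sec:finite}

Fix a unitary $R$-matrix $R$ and write $\rho=\rho_R$. Put
$W_n^\pm=R_1^{\pm1}R_2^{\pm1}\cdots R_n^{\pm1}\in F_{n+1}$ and
\[
 \cC_n=\{x\in F_n:\ W_n^\pm(x\otimes1)=(1\otimes x)W_n^\pm
 \text{ for both signs}\}.
\]
This is a unital $*$-subalgebra of $F_n$. It contains $\rho(B_n)$ by the
braid relations. For $x\in\cC_2$ the defining equations read
\begin{equation}\label{eq:natural}
 R_2x_{12}R_2^*=R_1^*x_{23}R_1,\qquad
 R_2^*x_{12}R_2=R_1x_{23}R_1^* .
\end{equation}
Let $P_n:F_n\to\cC_n$ be the trace-preserving conditional expectation.

\begin{lemma}\label{lem:square}
For $x\in F_n$ we have $P_{n+1}(x\otimes1)=P_n(x)\otimes1$ and
$P_{n+1}(1\otimes x)=1\otimes P_n(x)$.
\end{lemma}

\begin{proof}
Consider the contraction of $L^2(F_n,\tau)$ and its adjoint given by
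\[
 \Phi_n(x)=\frac12\sum_\pm(\tau\otimes\id)
   \bigl(W_n^\pm(x\otimes1)W_n^{\pm*}\bigr),\qquad
 \Phi_n^*(x)=\frac12\sum_\pm(\id\otimes\tau)
   \bigl(W_n^{\pm*}(1\otimes x)W_n^\pm\bigr).
\]
Here the partial traces are taken over the first and the last tensor
factor, respectively. By the equality case of the Cauchy--Schwarz
inequality, $\langle\Phi_n(x),x\rangle=\|x\|_2^2$ holds exactly when
$x\in\cC_n$. Thus $\cC_n$ is the fixed space of both maps, and $P_n$ is
the limit of the Ces\`aro means of the powers of either one. The
factorizations
$W_{n+1}^\pm=W_n^\pm R_{n+1}^{\pm1}=R_1^{\pm1}(1\otimes W_n^\pm)$ give
\[
 \Phi_{n+1}(x\otimes1)=\Phi_n(x)\otimes1,\qquad
 \Phi_{n+1}^*(1\otimes x)=1\otimes\Phi_n^*(x).
\]
Taking Ces\`aro means proves both identities.
\end{proof}

The deformations of $R$ are governed by the $*$-algebra
\[
 \cT_R=\{x\in\cC_2:\ [x_{12},R_2^2]=0\}.
\]
Its elements can be placed on any two strands, adjacent or not.

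\begin{lemma}\label{lem:legs}
We have $R\cT_RR^*=\cT_R$. The maps $x\mapsto x_{i,i+1}$ extend to a
family of unital $*$-homomorphisms $\cT_R\to F_n$, $x\mapsto x_{ij}$, for
$1\le i<j\le n$. They are compatible with the inclusions
$F_n\subset F_{n+1}$ and satisfy
\begin{equation}\label{eq:covariance}
 R_m^{\pm1}x_{ij}R_m^{\mp1}=x_{s(i)s(j)}\qquad
 \text{for }(i,j)\ne(m,m+1),
\end{equation}
where $s$ is the transposition of $m$ and $m+1$.
\end{lemma}

\begin{proof}
Let $H\subset B_n$ consist of the braids whose first two strands end in
positions $1,2$ and form the trivial braid when the other strands are
erased. This is the braid group of $n-2$ points in a disc with two
punctures. For $n\ge3$ it is generated by $\sigma_2^2$,
$\sigma_2\sigma_1^2\sigma_2$ and $\sigma_3,\dots,\sigma_{n-1}$
\cite{Lam}. For $x\in\cC_2$, the operator $x_{12}$ commutes with
$R_2R_1^2R_2$ by \eqref{eq:natural}, and it commutes with $R_m$ for
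$m\ge3$. Hence $x\in\cT_R$ if and only if $x_{12}$ commutes with
$\rho(H)$. Since $\sigma_1$ normalizes $H$ and $R\in\cC_2$, the first
assertion follows.

Reading products from right to left, choose a braid $b$ which carries
strands $1,2$ to positions $i,j$ and in which these two strands form the
trivial braid. It is unique up to right multiplication by $H$. So
$x_{ij}=\rho(b)x_{12}\rho(b)^*$ is well defined. For $j=i+1$ we may take
$b=(\sigma_{i-1}\sigma_i)\cdots(\sigma_1\sigma_2)$, and
\eqref{eq:natural} shows that the two meanings of $x_{i,i+1}$ agree. If
$(i,j)\ne(m,m+1)$, then both $\sigma_mb$ and $\sigma_m^{-1}b$ are
admissible choices for $(s(i),s(j))$. This proves \eqref{eq:covariance}.
\end{proof}

\begin{lemma}\label{lem:phases}
Let $(e_\alpha)$ be a block decomposition of $R$, and let $\mathcal E$
be its span. Then $\mathcal E\subset\cT_R$, and the operators
$a_{ij}=a_{ji}$, for $a\in\mathcal E$ and $i<j$, commute with each other.
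If $b\in B_n$ has underlying permutation $\pi$, then
$\rho(b)a_{ij}\rho(b)^*=a_{\pi(i)\pi(j)}$. Every $R^w$ is a unitary
$R$-matrix.
\end{lemma}

\begin{proof}
Since $R\in\cC_2$, the first condition in \eqref{eq:block} gives
$\mathcal E\subset\cT_R$. Elements of $\mathcal E$ commute with $R$, so
\eqref{eq:covariance} also holds for $(i,j)=(m,m+1)$. This gives the
formula for $\rho(b)a_{ij}\rho(b)^*$. Any pair $a_{ij},a'_{kl}$ is
therefore simultaneously conjugate to $a_{12}$ and one of $a'_{12}$,
$a'_{23}$, $a'_{34}$. These commute, in the second case by
\eqref{eq:block}. Finally, $R^w=Ru$ with $u=\sum w_\alpha e_\alpha$. The
two sides of \eqref{eq:ybe} for $Ru$ are
$R_1R_2R_1\,u_{23}u_{13}u_{12}$ and $R_2R_1R_2\,u_{12}u_{13}u_{23}$,
which are equal.
\end{proof}

We now let $R$ vary. In the next lemma, the algebras and expectations
are those of $R(t)$ at one fixed value of $t$.

\begin{lemma}\label{lem:tangent}
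Let $R(t)=\sum_j e^{i\theta_j(t)}p_j(t)$ be a path of unitary
$R$-matrices, where the eigenvalues $e^{i\theta_j(t)}$ are distinct and
the functions $\theta_j$ and spectral projections $p_j$ are of class
$C^1$. Write $\dot R=iRh$ and $k=P_2(h)$. Then
\[
 k\in\cT_R,\qquad \sum_jp_jkp_j=\sum_j\dot\theta_jp_j\in\cT_R .
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:ybe} gives
\begin{multline*}
 R_1h_{12}R_2R_1+R_1R_2h_{23}R_1+R_1R_2R_1h_{12}\\
 =R_2h_{23}R_1R_2+R_2R_1h_{12}R_2+R_2R_1R_2h_{23}.
\end{multline*}
Apply $P_3$. Since $R_1,R_2\in\cC_3$, Lemma~\ref{lem:square} shows that
$k$ satisfies the same equation. Multiply it on the left by
$(R_1R_2R_1)^*=(R_2R_1R_2)^*$ and use \eqref{eq:natural} for $k$. We get
\[
 k_{23}+R_1^*k_{23}R_1+k_{12}=k_{12}+R_2^*k_{12}R_2+k_{23}.
\]
By \eqref{eq:natural} again, $R_2k_{12}R_2^*=R_2^*k_{12}R_2$. Thus
$k\in\cT_R$.

Differentiating $p_jp_l=\delta_{jl}p_j$ gives $p_j\dot p_lp_j=0$ for all
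$j,l$. Hence $p_jhp_j=\dot\theta_jp_j$. Since $p_j\in\cC_2$, also
$p_jkp_j=\dot\theta_jp_j$. The sum $\sum_jp_jkp_j$ is the limit of the
Ces\`aro means of the operators $R^nkR^{-n}$, so it lies in $\cT_R$ by
Lemma~\ref{lem:legs}.
\end{proof}

\begin{proposition}[Isospectral rigidity]\label{prop:rigid}
Let $R(t)$, $0\le t\le1$, be a continuous path of unitary $R$-matrices
which is of class $C^1$ outside a finite set. If the spectrum of $R(t)$
is constant, then $R(0)\sim R(1)$.
\end{proposition}

\begin{proof}
The spectral projections are fixed polynomials in $R(t)$, so
Lemma~\ref{lem:tangent} applies outside the finite set, with
$\dot\theta_j=0$. Thus $k$ lies in $\cT_R$ and is orthogonal to the fixed
vectors of the unitary operator $x\mapsto R^*xR$ on $\cT_R$. It follows
that $k=x-R^*xR$ for some $x\in\cT_R$. Put
$J=\sum_{i<j}x_{ij}\in F_n$. By \eqref{eq:covariance}, conjugation by
$R_m$ permutes the terms of $J$ other than $x_{m,m+1}$. Hence
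$J-R_m^*JR_m=k_{m,m+1}$, that is,
\begin{equation}\label{eq:inner}
 R_mk_{m,m+1}=[R_m,J],\qquad -k_{m,m+1}R_m^*=[R_m^*,J].
\end{equation}

Let $b\in B_n$. By the product rule, the derivative of $\rho_{R(t)}(b)$
is a sum of terms $\pm i\,uh_{m,m+1}v$ with $u,v\in\rho(B_n)\subset\cC_n$.
Lemma~\ref{lem:square} gives $P_n(h_{m,m+1})=k_{m,m+1}$. So the trace of
each term is unchanged if we replace $h$ by $k$. After this replacement
the sum equals $i[\rho(b),J]$, by \eqref{eq:inner}. Its trace is zero.
Thus $\tau_{R(t)}(b)$ is continuous with zero derivative outside a finite
set, and it is constant.
\end{proof}

To follow moving eigenvalues, we use two unital $*$-subalgebras of
$C^*(R)$:
\begin{equation}\label{eq:SA}
 \cS_R=C^*(R)\cap\cT_R,\qquad
 \cA_R=\{a\in\cS_R:\ [x_{12},a_{23}]=0\text{ for all }x\in\cS_R\}.
\end{equation}
Thus $\cS_R$ consists of the $x\in C^*(R)$ with $[x_{12},R_2^2]=0$. Each
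of the two algebras corresponds to a partition of the set of eigenvalues.
The minimal projections of $\cA_R$ satisfy \eqref{eq:block}. We call them
the \emph{canonical blocks} of $R$.

We also need the following standard facts \cite[Chs.~2 and~5]{BCR}. A
semialgebraic set has finitely many connected components, and these are
semialgebraic. Two points of a component are joined within it by a
continuous semialgebraic path, and such a path is of class $C^1$ outside
a finite set. If the set is defined over the real algebraic numbers, then
each component contains a point with algebraic coordinates.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $1\le m\le d^2$, let $X_m$ be the set of tuples
$(z_1,\dots,z_m,p_1,\dots,p_m)$ with the following properties. The
$z_j\in\T$ are distinct, the $p_j\in F_2$ are nonzero projections with
sum $1$, and $R=\sum z_jp_j$ satisfies \eqref{eq:ybe}. In real
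coordinates, $X_m$ is semialgebraic over $\Q$. Every unitary $R$-matrix
of dimension $d$ comes from a point of some $X_m$.

For $I\subset\{1,\dots,m\}$ put $p_I=\sum_{j\in I}p_j$. The condition
$p_I\in\cS_R$ is a system of polynomial equations. The condition
$p_I\in\cA_R$ is a Boolean combination of such systems, because $\cS_R$
is spanned by its projections. So $X_m$ is a finite union of sets,
semialgebraic over $\Q$, on which the two partitions of $\{1,\dots,m\}$
defined by $\cS_R$ and $\cA_R$ are constant. Let $Y$ be a connected
component of one of these sets, and let $I_1,\dots,I_r$ be the partition
defined by $\cA_R$ on $Y$. There are finitely many $Y$ in all.

We claim that
\begin{equation}\label{eq:ratios}
 z_j/z_l\ \text{ is constant on $Y$ whenever $j$ and $l$ lie in the same }
 I_\alpha .
\end{equation}
Consider a $C^1$ path in $Y$. Write $z_j=e^{i\theta_j}$ and
$a=\sum\dot\theta_jp_j$. Lemma~\ref{lem:tangent} gives $a\in\cS_R$. Let
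$x=p_I$ be a projection in $\cS_R$, and put $Q=R^2$. By the choice of
$Y$, the relation $[x_{12},Q_{23}]=0$ holds along the whole path. Its
derivative is
\begin{equation}\label{eq:persist}
 [\dot x_{12},Q_{23}]+[x_{12},\dot Q_{23}]=0 .
\end{equation}
Let $E$ be the trace-preserving conditional expectation of $F_3$ onto the
commutant of $Q_{23}$. It annihilates the first term of
\eqref{eq:persist}. Since $x_{12}$ lies in the range of $E$, we obtain
$[x_{12},E(\dot Q_{23})]=0$. Now $E(\dot Q_{23})$ is the sum of the
operators $1\otimes p_j\dot Qp_l$ over the pairs with $z_j^2=z_l^2$, and
\[
 p_j\dot Qp_l=(z_j+z_l)\,p_j\dot Rp_l .
\]
The terms with $z_l=-z_j$ vanish, so $E(\dot Q_{23})=2iQ_{23}a_{23}$.
Therefore $[x_{12},a_{23}]=0$, and $a\in\cA_R$. This says that
$\dot\theta_j$ is constant on each $I_\alpha$. Joining points of $Y$ by
semialgebraic paths proves \eqref{eq:ratios}.

Choose a point of $Y$ with algebraic coordinates, and let $R(0)$ be its
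$R$-matrix. Join it to an arbitrary point of $Y$ by a semialgebraic path,
with $R$-matrices $R(t)=\sum z_j(t)p_j(t)$. By \eqref{eq:ratios}, there
are phases $w_\alpha(t)$ with $z_j(t)=w_\alpha(t)z_j(0)$ for
$j\in I_\alpha$. Lemma~\ref{lem:phases}, applied to the canonical blocks
of $R(t)$, shows that
\[
 S(t)=R(t)^{w(t)^{-1}}=\sum_jz_j(0)p_j(t)
\]
is a unitary $R$-matrix. Its spectrum is constant, so
$S(1)\sim S(0)=R(0)$ by Proposition~\ref{prop:rigid}.

Choose a polynomial $f$ with $f(z_j(0))=z_j(1)$ for all $j$. Then
$f(S(1))=R(1)$ and $f(R(0))=R(0)^{w(1)}$. A unitary on
$(\C^d)^{\otimes n}$ which intertwines $S(1)_i$ with $R(0)_i$ for all
$i<n$ also intertwines their images under $f$. Hence
$R(1)\sim R(0)^{w(1)}$.

Let $\cF_d$ consist of the matrices $R(0)$, one for each $Y$, with their
canonical blocks. The finitely many chosen points have their coordinates
in one number field.
\end{proof}

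\section{Eigenvalues and the number of phases}\label{sec:eigen}

\begin{proposition}\label{prop:roots}
Two eigenvalues of a unitary $R$-matrix which belong to the same
canonical block differ by a root of unity.
\end{proposition}

\begin{proof}
Multiplying $R$ by a scalar does not change $\cS_R$ or $\cA_R$, so we may
assume $\det R=1$. Let $\ell:\T\to\R$ be a homomorphism of abstract
groups. For a unitary matrix $u$, define the self-adjoint matrix
$\ell(u)$ by applying $\ell$ to its eigenvalues. We will show that
$t=\ell(R^2)=2\ell(R)$ lies in $\cA_R$. This suffices, because an element
of $\T$ annihilated by every $\ell$ is a root of unity.

Suppose that a self-adjoint matrix $y$ commutes with unitaries
$u_1,\dots,u_s$. On each eigenspace of $y$ we have
$\Tr\ell(u)=\ell(\det u)$, and therefore
\begin{equation}\label{eq:det}
 \tau\bigl(y\,\ell(u_1\cdots u_s)\bigr)=\sum_i\tau\bigl(y\,\ell(u_i)\bigr).
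\end{equation}

We have $\tau(t)=0$. By Lemma~\ref{lem:square}, both partial traces of
$t$ lie in $\cC_1$. For $x\in\cC_1$, conjugation by $R$ exchanges
$x\otimes1$ and $1\otimes x$, and it fixes $t$. So the two partial traces
have the same inner product with every $x\in\cC_1$, and they are equal.
Call this self-adjoint operator $\mu$. Put
$J_k=\sigma_{k-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{k-1}$ and
\[
 \alpha=\tau(t^2),\qquad
 \beta=\tau\bigl(t_{12}\,\ell(\rho(J_3))\bigr),\qquad
 \gamma=\tau(t_{12}t_{23})=\tau(\mu^2).
\]

The full twist $\Delta_n^2=J_2J_3\cdots J_n$ is central in $B_n$, so
$T_n=\ell(\rho(\Delta_n^2))$ commutes with $\rho(B_n)$. Since
$\Delta_n^2$ is a product of $\binom n2$ conjugates of $\sigma_1^2$,
formula \eqref{eq:det} gives
\begin{equation}\label{eq:twist}
 \tau(yT_n)=\binom n2\tau(yt_{12})
\end{equation}
for every self-adjoint $y\in F_n$ commuting with $\rho(B_n)$.

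There is a second factorization. For $k\ge3$ and
$g=\sigma_{k-1}\cdots\sigma_3$, we have
\[
 J_k=(gJ_3g^{-1})(\sigma_{k-1}\cdots\sigma_3\,\sigma_3\cdots\sigma_{k-1}).
\]
Thus $\Delta_n^2$ is a product of $\sigma_1^2$, of $n-2$ conjugates of
$J_3$, and of conjugates of $\sigma_3^2$. All the conjugating elements
lie in the group generated by $\sigma_3,\dots,\sigma_{n-1}$, and all the
factors commute with $\sigma_1$. Apply \eqref{eq:det} with $y=t_{12}$ and
use $\tau(t_{12}t_{34})=0$. We get $\tau(t_{12}T_n)=\alpha+(n-2)\beta$.
Taking $y=T_n$ in \eqref{eq:twist} now gives
\begin{equation}\label{eq:norm}
 \|T_n\|_2^2=\binom n2\bigl(\alpha+(n-2)\beta\bigr).
\end{equation}

Let $M_n\in F_n$ be the sum of the $n$ copies of $\mu$ acting on the
individual tensor factors. It commutes with $\rho(B_n)$ because
$\mu\in\cC_1$. Since $\tau(\mu)=0$, we have $\|M_n\|_2^2=n\gamma$ and
$\tau(M_nt_{12})=2\gamma$. By \eqref{eq:twist},
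$\tau(M_nT_n)=n(n-1)\gamma$. The Cauchy--Schwarz inequality yields
$\|T_n\|_2^2\ge n(n-1)^2\gamma$, which is also clear if $\gamma=0$.
Comparing with \eqref{eq:norm} and letting $n\to\infty$, we find
\begin{equation}\label{eq:ineq}
 \beta\ge2\gamma .
\end{equation}

Now take $n=3$. By \eqref{eq:natural}, we may put
\[
 t^\pm=R_2^{\pm1}t_{12}R_2^{\mp1}=R_1^{\mp1}t_{23}R_1^{\pm1},\qquad
 \Sigma^\pm=t_{12}+t_{23}+t^\pm .
\]
Since $t$ commutes with $R$, the two expressions for $t^\pm$ give
$\tau(t^\pm t_{23})=\tau(t^\pm t_{12})=\gamma$. Hence
$\|\Sigma^\pm\|_2^2=3\alpha+6\gamma$. Each of the three terms of
$\Sigma^\pm$ is conjugate to $t_{12}$ under $\rho(B_3)$, so
\[
 \tau(\Sigma^\pm T_3)=3\tau(t_{12}T_3)=3\alpha+3\beta=\|T_3\|_2^2 .
\]
Consequently $\|\Sigma^\pm-T_3\|_2^2=6\gamma-3\beta$, and
\eqref{eq:ineq} forces $\Sigma^+=T_3=\Sigma^-$. Thus $t^+=t^-$, which
means that $t\in\cS_R$. Finally, $t_{23}$ is a function of $R_2^2$. It
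therefore commutes with $x_{12}$ for every $x\in\cS_R$, and $t\in\cA_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eigen}]
For (i), return to the finitely many sets $Y$ in the proof of
Theorem~\ref{th:main}. On each of them, the ratios in \eqref{eq:ratios}
are constant, and they are roots of unity by
Proposition~\ref{prop:roots}. Let $N$ be a common multiple of their
orders. Then $R^N$ is scalar on each canonical block of any unitary
$R$-matrix $R$ of dimension $d$.

For $R\in\cF_d$, choose one eigenvalue $\lambda_\alpha$ in each block and
put $w_\alpha=\zeta_\alpha/\lambda_\alpha$. Here the $\zeta_\alpha$ are
roots of unity, chosen so that $R^w$ has no eigenvalue in two different
blocks. Then $R^w$ has finite order and algebraic entries, and it has the
same spectral projections as $R$. The given blocks satisfy
\eqref{eq:block} for $R^w$ and produce the same family. So we may replace
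$R$ by $R^w$ and enlarge $K_d$.

For (ii), let $e_1,\dots,e_r$ be a block decomposition. The projections
$(e_\alpha)_{ij}$ commute by Lemma~\ref{lem:phases}. Their joint
distribution under $\tau$ defines a random coloring $\chi$ of the
unordered pairs of positive integers by $r$ colors, with three
properties.
\begin{enumerate}
\item[(a)] Its law is invariant under permutations of the integers, by
Lemma~\ref{lem:phases}.
\item[(b)] The colors of disjoint pairs are independent, and each color
has positive probability. Indeed, by (a) we may take the pairs
$\{1,2\},\{3,4\},\dots$, which involve different tensor factors.
\item[(c)] At most $d^n$ colorings of the pairs in an $n$-element set
have positive probability, since they correspond to nonzero orthogonal
projections in $F_n$.
\end{enumerate}
Define the \emph{type} of an odd integer $i$ to be the sequence of colors
$\chi(i,c)$, where $c$ runs over the even integers.

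Almost surely there are at most $d$ types. To see this, fix a finite set
$B$ of even integers. The patterns $(\chi(i,c))_{c\in B}$, for odd $i$,
form an exchangeable sequence with finitely many possible values. By
de Finetti's theorem, almost surely every pattern which occurs does so
infinitely often. Suppose that $d+1$ patterns occur. Then every word of
length $n$ in these patterns is realized by $n$ distinct odd integers.
This gives $(d+1)^n$ different colorings on $|B|+n$ labeled points.
Almost surely each of them has positive probability, which contradicts
(c) for large $n$. As $B$ is arbitrary, there are at most $d$ types.

For distinct odd $i,i'$, the events $\chi(i,c)=\chi(i',c)$ with
$c\notin\{i,i'\}$ are exchangeable. By de Finetti's theorem, if they hold
for all even $c$, then almost surely they hold for all $c$. Hence two
disjoint pairs of odd integers with the same unordered pair of types have
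the same color. By (b), all $r$ colors occur almost surely among the
pairs $\{1,3\},\{5,7\},\dots$. Therefore $r\le d(d+1)/2$.
Example~\ref{ex:diagonal} below shows that equality occurs.
\end{proof}

\section{Characters, subfactors and braid group images}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
For (i), let $Z\in F_2$ be a diagonal unitary with the given spectrum.
The unitaries $U\in F_2$ for which $UZU^*$ satisfies \eqref{eq:ybe} form
a real algebraic subset of $\R^{2d^4}$, defined by equations of degree at
most six. By Proposition~\ref{prop:rigid}, the class of $UZU^*$ is
constant on each connected component. A subset of $\R^m$ defined by
polynomial equations of degree at most $k$ has at most $k(2k-1)^{m-1}$
components \cite{Mil}. Here this number is less than $11^{2d^4}$.

For (ii), write $S\sim R^w$ with $R\in\cF_d$. Equivalent matrices have
the same eigenvalues. So each $w_\alpha$ is the quotient of an eigenvalue
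of $S$ by an eigenvalue of $R$. The entries of $R^w$ and of its inverse
therefore lie in the stated field, and so do the values of
$\tau_S=\tau_{R^w}$.

For (iii), the inclusion $L_S^+\subset L_S$ is determined up to
isomorphism by $\tau_S$. So we may assume $S=R^w$ with $R\in\cF_d$. The
two algebras then depend only on the subalgebra
$C^*(R^w)\subset C^*(R)$, and $C^*(R)$ has finitely many unital
subalgebras.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RW}]
One implication is immediate. Suppose that $\rho_R(B_n)$ is finite for
all $R\in\cF_d$ and all $n$. Equivalent matrices have isomorphic braid
group images, so it suffices to consider $S=R^w=Ru$, where
$u=\sum w_\alpha e_\alpha$. By Lemma~\ref{lem:phases}, the operators
$u_{ij}\in F_n$ generate an abelian group $A$ which is normalized by
$\rho_R(B_n)$. Thus $\rho_S(B_n)$ is contained in the virtually abelian
group $\rho_R(B_n)A$. If $S$ has finite order, then so does $u=R^*S$.
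In that case $A$ is finite, and so is $\rho_S(B_n)$.
\end{proof}

\begin{example}[Diagonal solutions]\label{ex:diagonal}
Let $v_1,\dots,v_d$ be an orthonormal basis, and define
\[
 R(v_a\otimes v_b)=q_{ab}\,v_b\otimes v_a,\qquad q_{ab}\in\T .
\]
This is a unitary $R$-matrix. Its eigenvalues are the numbers $q_{aa}$
and, for $a<b$, the two square roots of $q_{ab}q_{ba}$. When these are
distinct, the projections onto the spans of
$\{v_a\otimes v_b,\ v_b\otimes v_a\}$, for $a\le b$, lie in $C^*(R)$. They
are diagonal, as is $R^2$, so they form a block decomposition with
$d(d+1)/2$ blocks. The spectrum is an invariant of equivalence, so this
many parameters are needed.

Replacing $q_{12},q_{21}$ by $\lambda q_{12},\lambda^{-1}q_{21}$ preserves
the spectrum, and hence the class by Proposition~\ref{prop:rigid}. It
changes the eigenvalues $q_{ab}$ of the product of $R$ with the flip,
which are invariant under conjugation of $R$ by $U\otimes U$. Thus
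Corollary~\ref{cor:finite}(i) fails if equivalence is replaced by local
change of basis.
\end{example}

\begin{example}[The role of unitarity]
For generic $q\in\C^\times$, the two-dimensional $R$-matrix of
$U_q(\mathfrak{sl}_2)$ has two eigenvalues. Its rank-one spectral
idempotent $e$ satisfies $e_{12}e_{23}e_{12}=(q+q^{-1})^{-2}e_{12}$. So
\[
 \tau(e_{12}e_{23})=\tfrac14(q+q^{-1})^{-2}.
\]
This number is an invariant of the braid group representations, and it
takes infinitely many values. On finitely many families with fixed
spectral idempotents it could take only finitely many. Hence
Theorem~\ref{th:main} does not extend to invertible solutions.
\end{example}

\begin{remark}[Computing the list]
The sets $Y$ in the proof of Theorem~\ref{th:main} are given by explicit
polynomial conditions over $\Q$. Cylindrical algebraic decomposition
therefore computes a set $\cF_d$, the field $K_d$ and the integer $N(d)$
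from $d$. We have not carried out this computation, and the resulting
list may contain equivalent families. An explicit description of the
members of $\cF_d$ for all $d$ remains open.
\end{remark}

\end{document}
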